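# A short proof of the Bochner–Riesz theorem for cylindrically symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikora and Tao proved the Bochner–Riesz conjecture for cylindrically symmetric functions on $\mathbb R^{n-1}\times\mathbb R$. We give a simpler proof, for all $n\ge3$ and the full range of exponents. We write the Fourier transform of such a function as a superposition of truncated planar Fourier transforms of pointwise multiples of its profile. This descent to the plane preserves distance from the axis, so the theorem follows from the unweighted planar theorem by summing a geometric series. The proof uses no Radon transform, fractional derivative of a singular kernel, stationary phase, or weighted norm inequality.

## 1. Introduction

Let $n\ge3$. A function $f(x,t)$ on $\mathbb R^{n-1}\times\mathbb R$ is *cylindrical* if it depends only on $|x|$ and $t$. We then also write it as $f(|x|,t)$. In every dimension put $\widehat f(\zeta)=\int e^{-iz\cdot\zeta}f(z)\,dz$, and let $S_R^\delta$ be the operator with Fourier multiplier $(1-|\zeta|^2/R)_+^\delta$.

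**Theorem A** (Sikora–Tao [8]). *Let $n\ge3$, $1\le p\le\infty$ and*
$$\delta>\max\Big(0,\ n\Big|\frac1p-\frac12\Big|-\frac12\Big).$$
*Then $\|S_R^\delta f\|_p\le C_{n,p,\delta}\|f\|_p$ for all $R>0$ and all cylindrical $f\in L^2\cap L^p(\mathbb R^n)$.*

For $0<\delta\le\frac{n-1}2$ this is the conjectured range
$$\frac{2n}{n+1+2\delta}<p<\frac{2n}{n-1-2\delta}.$$
Herz [4] showed that this range is sharp already for radial functions. The condition $\delta>0$ is also necessary when $p\ne2$; see §6.

The paper [8] also contains an independent theorem on Hardy spaces of the sphere. Its original proof is already short, and we include it in reduced form in §5. Our claim of a new and simpler proof concerns Theorem A.

### Previous work

The only proof of Theorem A in all dimensions that I know of is the one in [8]. Following an idea of Rubio de Francia, it descends to the plane by the operator $|\partial_{x_1}|^{(n-2)/2}P$, where $P$ integrates out $n-2$ variables. It then needs three weighted inequalities.

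* Two are bounds for this operator. Its kernel is expanded by stationary phase into a Dirac mass, a principal value and remainders. These are estimated in three regions with the Hilbert transform and Hardy's inequality.
* The third is a weighted planar Bochner–Riesz estimate. It is obtained by complex interpolation of the Carleson–Sjölin theorem, an $A_2$ inequality for the Hilbert transform, and a weighted estimate for large $\delta$.

For $n=4$, [8] replaces the first two inequalities by an intertwining identity. For general $n$ one could instead quote Guy's transplantation theorem [3] (see also [5, 10]). That moves the same work into a citation, and the third inequality is still needed.

The Fourier restriction problem under cylindrical or biradial symmetry is treated in [7, 12]. Without symmetry, the Bochner–Riesz conjecture is, to my knowledge, not settled in all dimensions; see [13] for recent partial results when $n=4$. A work on the three-dimensional case is cited in [14]. I have not examined it, and a result for $n=3$ would give only one case of Theorem A.

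### What is new

The new step is Lemma 1, a descent to the plane that uses only pointwise multiplications and half-plane frequency cutoffs. Its $L^p$ bound follows from a pointwise inequality, and it replaces the whole kernel analysis of [8].

Because this descent preserves supports, we can work with two dyadic shells at a time. The weighted planar theorem is then unnecessary too. One integration by parts, Cauchy–Schwarz and Riesz–Thorin take its place (Lemma 2).

Several ideas are borrowed. Reducing to the plane, and interpolating $L^4$ against an $L^2$ bound obtained by Fourier transform in $t$, come from [8]. Splitting a Bessel function into two waves on dyadic shells is standard; see, for example, [7]. Writing a multiplier of bounded variation as a superposition of half-line multipliers is a classical device usually credited to Stechkin.

### Results used

Besides Plancherel's theorem and Riesz–Thorin interpolation, the proof of Theorem A uses two classical results. Both are also used without proof in [8].

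* **Carleson–Sjölin** ([1]; [9, Ch. IX]). For every $\delta>0$, the function $(1-\rho^2-\tau^2)_+^\delta$ is a Fourier multiplier of $L^4(\mathbb R^2)$.
* **M. Riesz** [6]. The function $\mathbf 1_{\{\rho>\lambda\}}$ is a Fourier multiplier of $L^4(\mathbb R)$, hence of $L^4(\mathbb R^2)$, with norm independent of $\lambda$.

We show in §6 that Theorem A implies the planar estimate with the same $p$ and $\delta$. So every proof must use or reprove a planar theorem of this kind.

### Notation

Put $a=(n-2)/2\ge1/2$. Points of $\mathbb R^n$ are $(x,t)$, with dual variables $(\xi,\tau)$. Points of the plane are $(y,t)$, with dual variables $(\rho,\tau)$.

A *test function* is a bounded measurable function with compact support. A function on $\mathbb R^n$ *lives at scale $r$* if it vanishes unless $r\le|x|<2r$. In the plane the condition is $r\le|y|<2r$.

We write $\langle f,g\rangle=\int f\bar g$. Constants implied by $\lesssim$ depend only on $n$ and the exponents.

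## 2. Descent to the plane

**Lemma 1.** *Let $f$ be a cylindrical test function living at scale $r$. There are test functions $f_\lambda$ on $\mathbb R^2$, for $\lambda>0$, also living at scale $r$, such that*
$$\rho^a\widehat f(\xi,\tau)=\int_0^\rho \widehat{f_\lambda}(\rho,\tau)\,d\lambda\qquad\text{where }\rho=|\xi|,\tag{1}$$
*and, for $1\le p<\infty$,*
$$\int_0^\infty\|f_\lambda\|_{L^p(\mathbb R^2)}\,d\lambda\lesssim r^{(n-2)(\frac12-\frac1p)}\|f\|_{L^p(\mathbb R^n)}.\tag{2}$$

*Proof.* Let
$$\Omega(u)=\int_{S^{n-2}}e^{-iu\omega_1}\,d\omega,\qquad \phi(u)=u^a\Omega(u)\quad(u\ge0).$$
The function $\Omega$ is real and smooth. Since $\Omega(|\xi|)$ is a superposition of plane waves of frequency one in $\mathbb R^{n-1}$, it is annihilated by $\Delta+1$. Thus $\Omega''+2au^{-1}\Omega'+\Omega=0$, or equivalently
$$\phi''+\phi=a(a-1)u^{-2}\phi .$$

Choose a smooth real function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $u\ge0$ define
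$$b(u)=\tfrac12e^{iu}\big(\phi(u)+i\chi(u)\phi'(u)\big),\qquad b(-u)=\overline{b(u)}.$$
Then
$$\phi(u)=e^{-iu}b(u)+e^{iu}b(-u).\tag{3}$$

On $[0,1]$ we have $b=\frac12e^{iu}u^a\Omega$. Hence $b(0)=0$, and $|b'(u)|\lesssim u^{-1/2}$ on $(0,2]$. For $u\ge2$,
$$b'=\tfrac i2e^{iu}(\phi''+\phi),\qquad\text{so}\qquad |b'|\le|a(a-1)|\,u^{-2}|b|.\tag{4}$$
By Gronwall's inequality $b$ is bounded. Therefore
$$|b'(u)|\lesssim w(|u|)\quad(u\ne0),\qquad\text{where } w(u)=\min(u^{-1/2},u^{-2}).$$
The function $w$ is decreasing and integrable on $(0,\infty)$.

By polar coordinates and (3),
$$\begin{aligned}
\rho^a\widehat f(\xi,\tau)&=\int_{\mathbb R}\int_0^\infty \phi(\rho y)\,y^af(y,t)\,e^{-it\tau}\,dy\,dt\\
&=\iint_{\mathbb R^2}e^{-i(y\rho+t\tau)}\,b(\rho y)\,|y|^af(|y|,t)\,dy\,dt .
\end{aligned}\tag{5}$$
Since $b(\rho y)=\int_0^\rho y\,b'(\lambda y)\,d\lambda$, this is (1) with
$$f_\lambda(y,t)=y\,b'(\lambda y)\,|y|^af(|y|,t).$$

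Finally,
$$|f_\lambda(y,t)|\lesssim r\,w(\lambda r)\cdot r^a|f(|y|,t)|.$$
The integral $\int_0^\infty r\,w(\lambda r)\,d\lambda$ is a constant, which also justifies the exchange of integrals just made. The planar $L^p$ norm of $f(|y|,t)$ is comparable to $r^{-2a/p}\|f\|_{L^p(\mathbb R^n)}$. This gives (2). ∎

## 3. Two dyadic strips in the plane

Fix $\delta>0$ and put $M(\rho,\tau)=(1-\rho^2-\tau^2)_+^\delta$. For $\lambda>0$, let $B_\lambda$ be the planar operator with multiplier $\mathbf 1_{\{\rho>\lambda\}}M(\rho,\tau)$.

**Lemma 2.** *Let $2\le p\le4$ and $\gamma=\frac12-\frac1p$. If the planar test functions $F$ and $G$ live at scales $2^j$ and $2^k$, where $j,k\in\mathbb Z$, then, uniformly in $\lambda>0$,*
$$|\langle B_\lambda F,G\rangle|\lesssim 2^{-(\frac12-2\gamma)|j-k|}\,\|F\|_p\|G\|_{p'} .$$

*Proof.* Apply Riesz–Thorin to $B_\lambda$ multiplied on each side by the indicator of the relevant set. It then suffices to treat $p=4$ and $p=2$.

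For $p=4$ the claim is that $B_\lambda$ is uniformly bounded. This follows from the theorems of Carleson–Sjölin and M. Riesz.

For $p=2$ and $|j-k|\le1$, use Plancherel's theorem. Suppose now that $p=2$ and $|j-k|\ge2$. Denote the Fourier transform in $t$ by a tilde. It turns $B_\lambda$ into convolution in $y$ with
$$\kappa_\tau(y)=\frac1{2\pi}\int_\lambda^\infty M(\rho,\tau)e^{iy\rho}\,d\rho .$$
On $\rho>0$, the function $M(\cdot,\tau)$ decreases from a value at most $1$ to $0$. One integration by parts therefore gives $|\kappa_\tau(y)|\le1/|y|$.

The $y$-supports of $F$ and $G$ are at distance at least $\frac12\,2^{\max(j,k)}$. Their measures are at most $2^{j+1}$ and $2^{k+1}$. By Cauchy–Schwarz and Plancherel,
$$|\langle B_\lambda F,G\rangle|
\lesssim 2^{-\max(j,k)}\int_{\mathbb R}\|\widetilde F(\cdot,\tau)\|_1\|\widetilde G(\cdot,\tau)\|_1\,d\tau
\lesssim \frac{2^{(j+k)/2}}{2^{\max(j,k)}}\|F\|_2\|G\|_2 .$$
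The last fraction equals $2^{-|j-k|/2}$. ∎

## 4. Proof of Theorem A

By scaling we may take $R=1$. Let $\Pi$ be the operator that averages over rotations of $x$. It is a self-adjoint projection onto the cylindrical functions, it is a contraction on every $L^p$, and it commutes with $S_1^\delta$. The theorem says that the self-adjoint operator $S_1^\delta\Pi$ is bounded on $L^p$. By duality we may assume $p\ge2$.

### 4.1. The range $2\le p<\frac{2n}{n-1}$, for every $\delta>0$

Here $\gamma=\frac12-\frac1p<\frac1{2n}$, and in particular $p<4$. Let $f$ and $g$ be cylindrical test functions living at scales $2^j$ and $2^k$. Plancherel's theorem, polar coordinates and (1) give
$$\begin{aligned}
\langle S_1^\delta f,g\rangle
&=c_n\int_{\mathbb R}\int_0^\infty M(\rho,\tau)\,\rho^a\widehat f\;\overline{\rho^a\widehat g}\;d\rho\,d\tau\\
&=c_n'\int_0^\infty\!\!\int_0^\infty\big\langle B_{\max(\lambda,\mu)}f_\lambda,\,g_\mu\big\rangle\,d\lambda\,d\mu .
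\end{aligned}$$
Fubini's theorem applies by Cauchy–Schwarz and (2) with exponent $2$.

Now use Lemma 2, followed by (2) with exponent $p$ for $f$ and exponent $p'$ for $g$:
$$|\langle S_1^\delta f,g\rangle|
\lesssim 2^{-(\frac12-2\gamma)|j-k|}\,2^{(n-2)\gamma(j-k)}\|f\|_p\|g\|_{p'}
\le 2^{-(\frac12-n\gamma)|j-k|}\|f\|_p\|g\|_{p'} .$$
The exponent $\frac12-n\gamma$ is positive precisely because $p<\frac{2n}{n-1}$.

Next let $f$ and $g$ be any cylindrical test functions vanishing near the axis $x=0$. Write them as finite sums of their restrictions $f^j$ and $g^j$ to the shells $2^j\le|x|<2^{j+1}$. By Hölder's inequality in $j$,
$$|\langle S_1^\delta f,g\rangle|\lesssim\sum_{d\in\mathbb Z}2^{-(\frac12-n\gamma)|d|}\sum_j\|f^j\|_p\|g^{j+d}\|_{p'}\lesssim\|f\|_p\|g\|_{p'} .$$
Since $S_1^\delta f$ is cylindrical, taking the supremum over $g$ gives $\|S_1^\delta f\|_p\lesssim\|f\|_p$. Every cylindrical function in $L^2\cap L^p$ is a limit of such $f$ in both norms, so this range is proved.

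### 4.2. The range $\frac{2n}{n-1}\le p\le\infty$

What remains is the standard interpolation with the $L^\infty$ bound. The corresponding step is left to the reader in [8]. We write it out.

Choose $\eta\in C_c^\infty(\mathbb R)$, supported in $[\frac12,2]$, with $\sum_{l\ge0}\eta(2^ls)=1$ for $0<s\le1$. Put $\psi(s)=s^\delta\eta(s)$. Let $T_l$ have multiplier $M_l(\zeta)=\psi(2^l(1-|\zeta|^2))$ and convolution kernel $K_l$. Then
$$S_1^\delta=\sum_{l\ge0}2^{-l\delta}T_l .\tag{6}$$

*The $L^\infty$ bound.* The support of $M_l$ has measure $O(2^{-l})$, and $|\partial^\alpha M_l|\le C_\alpha2^{l|\alpha|}$. By Cauchy–Schwarz and Plancherel,
$$\|T_l\|_{\infty\to\infty}\le\|K_l\|_1\lesssim 2^{ln/2}\big\|(1+|2^{-l}z|^2)^nK_l\big\|_2\lesssim2^{l(n-1)/2}.\tag{7}$$

*The $L^q$ bound for $2\le q<\frac{2n}{n-1}$.* Let $0<\varepsilon<1$. The convolution $s_+^{-\varepsilon}*s_+^{\varepsilon}$ is a positive multiple of $s_+$, and $\psi''*s_+=\psi$. Hence $\psi=h*s_+^\varepsilon$, where $h=c_\varepsilon\,\psi''*s_+^{-\varepsilon}$.

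The function $h$ is bounded and vanishes on $(-\infty,\frac12]$. Two integrations by parts show that $h(u)=O(u^{-2-\varepsilon})$ as $u\to\infty$, so $h\in L^1$. With $R_u=1-2^{-l}u$, the identity $\psi=h*s_+^\varepsilon$ gives
$$T_l=2^{l\varepsilon}\int_0^{2^l}h(u)\,R_u^\varepsilon\,S^\varepsilon_{R_u}\,du .$$
By §4.1 and scaling,
$$\|T_l\Pi\|_{q\to q}\lesssim2^{l\varepsilon}.\tag{8}$$

Riesz–Thorin interpolation between (7) and (8) gives
$$\|T_l\Pi\|_{p\to p}\lesssim2^{l\beta},\qquad \beta=\varepsilon+\frac{n-1}2\Big(1-\frac qp\Big).$$
As $\varepsilon\to0$ and $q\to\frac{2n}{n-1}$, the exponent $\beta$ tends to $\frac{n-1}2-\frac np$, which is less than $\delta$ by hypothesis. Fix $\varepsilon$ and $q$ with $\beta<\delta$, and sum the series (6). This proves Theorem A. ∎

## 5. The theorem on the sphere

Let $\sigma$ be surface measure on $S^{2m-1}\subset\mathbb C^m$, and let $E_R$ be the spectral projection of the nonnegative Laplace–Beltrami operator onto $[0,R]$. Let $H^p$ be the $L^p(\sigma)$-closure of the holomorphic polynomials. This agrees with the definition in [8], since polynomials are uniformly dense in the ball algebra.

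**Theorem B** (Sikora–Tao [8]). *Uniformly in $R>0$,*
$$\|E_Rf\|_p\le C_p\|f\|_p\qquad(f\in H^p,\ 1<p<\infty),$$
$$\sigma\{|E_Rf|>\lambda\}\le C\lambda^{-1}\|f\|_1\qquad(f\in H^1,\ \lambda>0).$$

The proof below is the slicing argument of [8], without the Szegő projection and the functional calculus. It uses the theorems of M. Riesz and Kolmogorov [11, Ch. VII]: the partial sum operators of Fourier series are uniformly bounded on $L^p(\mathbb T)$ for $1<p<\infty$, and uniformly of weak type $(1,1)$.

*Proof.* The operator $E_R$ has a smooth kernel, so it suffices to consider a holomorphic polynomial $f=\sum_k f_k$, with $f_k$ homogeneous of degree $k$. Each $f_k$ is harmonic, so it is an eigenfunction with eigenvalue $k(k+2m-2)$. This increases with $k$. Hence, for some $N=N(R)$,
$$(E_Rf)(e^{i\theta}z)=\sum_{k\le N}f_k(z)e^{ik\theta}.$$
The right side is the $N$th Fourier partial sum of $\theta\mapsto f(e^{i\theta}z)$. Apply the one-variable inequalities for each $z$, raising the first to the power $p$. Then integrate in $z$, using the invariance of $\sigma$ under $z\mapsto e^{i\theta}z$. ∎

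## 6. Why a planar theorem is needed

This section is not used above.

**Proposition.** *Let $\delta\ge0$ and $1<p<\infty$. If $S_1^\delta$ is bounded on the cylindrical functions in $L^p(\mathbb R^n)$, then the planar operator $S_1^\delta$ is bounded on $L^p(\mathbb R^2)$.*

*Proof.* The limit $b_\infty=\lim_{u\to+\infty}b(u)$ exists because $b'$ is integrable. If it were zero, then (4) and Gronwall's inequality would force $\Omega=0$ on $[2,\infty)$. This is impossible, since $\Omega$ is entire and $\Omega(0)>0$.

Given $F,G\in C_c^\infty(\mathbb R^2)$ and large $N$, put $f^{(N)}(x,t)=|x|^{-a}F(|x|-N,t)$, and define $g^{(N)}$ from $G$ in the same way. By (5), as $N\to\infty$,
$$\rho^a\widehat{f^{(N)}}(\xi,\tau)=b_\infty e^{-iN\rho}\widehat F(\rho,\tau)+\overline{b_\infty}\,e^{iN\rho}\widehat F(-\rho,\tau)+o(1).$$
The error is uniformly bounded and tends to zero for each $\rho>0$. By dominated convergence and the Riemann–Lebesgue lemma,
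$$\langle S_1^\delta f^{(N)},g^{(N)}\rangle_{\mathbb R^n}\longrightarrow c\,|b_\infty|^2\langle S_1^\delta F,G\rangle_{\mathbb R^2},\qquad c>0.$$
Also $\|f^{(N)}\|_p\|g^{(N)}\|_{p'}\to|S^{n-2}|\,\|F\|_p\|G\|_{p'}$. The planar bound follows. ∎

Fefferman [2] proved that the disc multiplier is unbounded on $L^p(\mathbb R^2)$ for every $p\neq2$. So the hypothesis $\delta>0$ in Theorem A cannot be dropped for any $p\ne2$.
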